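\documentclass[11pt]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\tri{\mathcal{T}}
\newcommand{\Z}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Con}[Thm]{Construction}
\newtheorem{Que}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\begin{document}
\title{Trisections of small genus from triangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This note shows that a closed $4$--manifold triangulated with $n$ pentachora has a trisection of genus at most $5n/2+2$. The bound of Bell, Hass, Rubinstein and Tillmann is $60n$, and work of Casali and Cristofori implies $15n+1$. For simplicial triangulations we obtain $3n/2+3$. The construction works with the dual handle decomposition and does not subdivide the pentachora. We also show that the bound $n/2$, known for ts-tricolored triangulations, fails in general, even for orientable manifolds. There are non-orientable manifolds with $4k+2$ pentachora and trisection genus at least $3k$.
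\end{abstract}

\section{Introduction}

The trisections of Gay and Kirby~\cite{GK} describe a closed $4$--manifold by curves on a surface, and the genus of the surface measures the size of the description. The number of pentachora ($4$--simplices) in a triangulation is another such measure. This note compares the two. All manifolds are piecewise linear and connected, and they need not be orientable.

\begin{Def}
A \emph{trisection} of a closed $4$--manifold $M$ is a decomposition $M=H_0\cup H_1\cup H_2$ into $4$--dimensional $1$--handlebodies with disjoint interiors, such that each $H_i\cap H_j$ is a $3$--dimensional $1$--handlebody with boundary $\Sigma=H_0\cap H_1\cap H_2$. Its \emph{genus} is the genus $1-\chi(\Sigma)/2$ of these $3$--dimensional handlebodies. The \emph{trisection genus} $g(M)$ is the least genus of a trisection of $M$.
\end{Def}

For non-orientable $M$ this is the convention of \cite{CC}; the number used in \cite{ST} is twice as large.

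Suppose $M$ has a singular triangulation with $n$ pentachora. For orientable $M$, Bell, Hass, Rubinstein and Tillmann~\cite{BHRT} proved that $g(M)\le n/2$ if the triangulation carries what they call a ts-tricoloring. By subdividing, they deduced that $g(M)\le 60n$ in general. Spreer and Tillmann~\cite{ST} extended the method to non-orientable manifolds. Casali and Cristofori~\cite{CC} proved that $g(M)$ is at most the regular genus of $M$, which gives $g(M)\le 3n/4$ for triangulations that are properly colored with five colors.

The theorem of \cite{CC} also applies to the barycentric subdivision of any triangulation. For the cyclic order $(0,2,4,1,3)$ of the colors, the associated surface has $120n$ vertices, $300n$ edges and $150n$ faces, so $g(M)\le 15n+1$. This is the best general bound we can derive from the literature.

Our main result, Theorem~\ref{thm:main}, is that every triangulation satisfies
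\[ g(M)\le \tfrac52 n+2 .\]
This improves to $2n+3$ if the dual graph has no cut vertex, and to $\frac32n+3$ for simplicial triangulations (Theorem~\ref{thm:simplicial}).

Spreer and Tobin~\cite{STo1} triangulate $\#_k\,\mathbb{C}P^2$ with $2k+2$ pentachora, so no coefficient below $\frac12$ is possible. It is natural to hope that $g(M)\le n/2$ always holds. Section~\ref{sec:examples} disproves this, and shows that the best coefficient for all closed $4$--manifolds is at least $\frac34$. We do not determine that coefficient.

The passage from a handle decomposition and a Heegaard splitting to a trisection is due to Gay and Kirby~\cite[\S4]{GK}. We find the splitting by collapsing, as in discrete Morse theory~\cite{Forman}; collapses guided by an ordering of face pairings also appear in \cite{CC}. The main new step is to cut the dual $2$--cells along chords, so that a handle which would be needed anyway cancels a later one. The chords are chosen by the pairing of minima with maxima that is familiar from persistent homology~\cite{ELZ}.

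\section{Example}

Consider $S^4$ as the double of a pentachoron. A neighborhood $W$ of the dual graph consists of two pentachora joined by five products $\tau\times[0,1]$, one for each facet $\tau$. Each triangle gives a $2$--handle attached to $W$. The exterior of the attaching link has a spine $S$ made of two copies of the complete graph $K_5$, joined by $20$ vertical edges and $30$ squares.

Let $G$ consist of the first copy of $K_5$, the four vertical edges over one facet $\tau$, and one vertical edge to the remaining vertex of the second copy. Regard the edges of $G$ as known. Whenever three sides of a square are known, regard the fourth as known too. This yields the second copy of the edges of $\tau$.

To cross another facet we need a first vertical edge over it, at a vertex of the triangle it shares with $\tau$. The $2$--handle of that triangle cancels the $1$--handle of the facet, and it provides a disc between the required edge and a known one. The squares then yield all remaining edges. The cells used collapse onto $G$, and a neighborhood of them is one of the $3$--dimensional handlebodies in a trisection of genus $1-\chi(G)=6$.

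In general a suitable triangle may not close up in time, and then an edge must be added to $G$. The next section controls how often this happens.

\section{Constructing trisections}

\subsection{Singular triangulations}

A singular triangulation $\tri$ of $M$ is a disjoint union $\widetilde\Delta$ of $n$ pentachora, with affine pairings of distinct facets, whose quotient is $M$. A \emph{facet} always means one of the $5n$ tetrahedra of $\widetilde\Delta$. Since $M$ is a manifold, no face is identified with itself by a non-trivial map, and all links are spheres. The dual graph $\Gamma$ has $n$ vertices and $5n/2$ edges. A pairing of two facets of the same pentachoron is a \emph{loop}.

A \emph{corner} is a triangle of $\widetilde\Delta$. We write it as $ff'$, where $f$ and $f'$ are the two facets containing it. A \emph{flag} is a pair $(ff',f)$. It has two neighbors: the flag $(ff',f')$, and its image under the pairing of $f$. The flags therefore form cycles, one for each triangle of $\tri$. Such a cycle runs around the dual $2$--cell, which is a \emph{polygon} whose vertices are corners and whose sides run over edges of $\Gamma$.

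\subsection{From graphs to trisections}

Choose \emph{chords} in the polygons, that is, arcs with disjoint interiors that join distinct corners. They cut the polygons into \emph{regions}. Regions $R_1,\dots,R_m$ are \emph{cancelling} if there are distinct edges $e_1,\dots,e_m$ of $\Gamma$ such that $\partial R_i$ runs over $e_i$ exactly once and over no $e_j$ with $j>i$.

Define a $2$--complex $S$ as follows. Start with the $1$--skeleton of $\widetilde\Delta$. For each face pairing, attach the product of $[0,1]$ with the $1$--skeleton of a tetrahedron, joining the two paired facets. For each chord, attach the product of $[0,1]$ with the boundary of a triangle, joining the two corners as they are identified in $M$. The new cells are \emph{vertical edges} and \emph{squares}. The boundary of each region determines three closed paths of vertical edges, one for each vertex of the dual triangle. Attach discs along these paths for each cancelling region.

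\begin{Lem}\label{lem:graph}
Let $G$ be a subgraph of $S$ containing all vertices. Suppose the other edges can be listed so that each occurs exactly once in the boundary of some $2$--cell whose remaining edges lie in $G$ or come earlier in the list. Then $M$ has a trisection of genus $1-\chi(G)$.
\end{Lem}

\begin{proof}
Let $W$ be a regular neighborhood of the union of $\Gamma$ and the chords. Then $M$ is the union of $W$, one $2$--handle for each region, and a regular neighborhood $H_2$ of the $1$--skeleton of $\tri$.

Without chords, $W$ is the union of $\widetilde\Delta$ and one product $\tau\times[0,1]$ for each face pairing. Its boundary is tiled by triangular prisms. The prisms along a polygon form a solid torus around the attaching circle of its $2$--handle. To add a chord, thicken each of its two corners to a triangular pillow and attach the product of the pillow with $[0,1]$. Use parallel pillows when several chords end at one corner. The side of this $1$--handle consists of two prisms, one for each adjacent region.

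Thus the edges and squares of $S$ lie in $\partial W$, and their complement consists of one open solid torus for each region. The three vertical paths of a region give the framing of its $2$--handle.

Let $W'$ be the union of $W$ and the $2$--handles of the cancelling regions. These cancel the $1$--handles of the $e_i$, so $W'$ is a $1$--handlebody. All of $S$ lies in $\partial W'$. Its complement consists of open balls, three for each cancelling region, and of open solid tori around the attaching link $L$ of the remaining $2$--handles.

Let $Q$ be the union of the $1$--skeleton of $S$ and the $2$--cells used in the list. It is connected and collapses onto $G$. Hence a regular neighborhood $H$ of $Q$ in $\partial W'$ is a handlebody of genus $1-\chi(G)$. The closure $H'$ of its complement is connected, because $\partial H$ is. It is obtained from balls and a neighborhood of $L$ by attaching one $1$--handle for each unused $2$--cell. So $H'$ is a handlebody with $L$ in a spine, and it remains a handlebody after surgery on $L$.

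Let $H_1$ be the union of a collar of $H'$ in $W'$ with the remaining $2$--handles. Each of these cancels a $1$--handle of the collar, so $H_1$ is a $1$--handlebody. Let $H_0$ be the closure of the rest of $W'$. The pairwise intersections of $H_0,H_1,H_2$ are $H$, a copy of $H'$, and the result of surgery on $H'$.
\end{proof}

\subsection{Schedules}

A \emph{schedule} is a linear order on the facets, which we think of as a height. Of two paired facets, the lower is an \emph{exit} and the higher is an \emph{entry}. The \emph{rank} of a facet is its position, from $1$ to $5$, among the facets of its pentachoron.

Give each flag the height of its facet. Neighboring flags then have different heights. The flag $(ff',f)$ is a local \emph{minimum} of its cycle exactly if $f$ is an exit and $f'$ is higher than $f$. It is a local \emph{maximum} exactly if $f$ is an entry and $f'$ is lower. So an exit of rank $i$ has $5-i$ minima, and an entry of rank $i$ has $i-1$ maxima. A corner contains at most one minimum.

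Let $\mu$ be a maximum, and delete from its cycle all flags at least as high as $\mu$. If only $\mu$ is deleted, call $\mu$ \emph{closing}. Otherwise two of the remaining paths end next to $\mu$, and we call them the \emph{arcs} of $\mu$. A minimum $\nu$ \emph{conflicts} with $\mu$ if it is the unique lowest flag of one arc of $\mu$, and the other arc contains a flag no higher than $\nu$. A closing maximum has no conflicts.

\begin{Lem}\label{lem:two}
Each minimum or maximum conflicts with at most two flags, and these belong to a single facet.
\end{Lem}

\begin{proof}
For a maximum this follows from the definition. Suppose the minimum $\nu$ conflicts with $\mu$. An arc of a higher maximum that contains $\nu$ contains both arcs of $\mu$, so $\nu$ is not its unique lowest flag. Hence all maxima conflicting with $\nu$ have the same height. They lie at the ends of a single arc.
\end{proof}

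A \emph{selection} is a choice of one minimum in each exit of rank at most $4$. An entry is \emph{served} if it has a maximum that conflicts with no selected minimum.

\begin{Con}\label{con:main}
Given a schedule and a selection, let $x_i$ be the number of exits of rank $i$, and let $u$ be the number of entries of rank at least $2$ that are not served. Then $M$ has a trisection of genus
\[1+2x_1+2x_2+x_3+u.\]
\end{Con}

\begin{proof}
Order the minima by \emph{age}, with lower ones older. Within an exit, make the selected minimum the youngest and order the others arbitrarily. In each served entry, fix one maximum $\mu$ that conflicts with no selected minimum. If $\mu$ is not closing, draw a chord between the corners of the oldest minima of its two arcs.

The younger end $\nu$ of this chord is not selected. Indeed, a selected minimum that is the oldest in its arc is the unique lowest flag of that arc, so $\nu$ would conflict with $\mu$.

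Let $J$ be the union of $\mu$ and its arcs. If $\mu'$ is a higher maximum, then $J$ is disjoint from the arcs of $\mu'$ or lies inside one of them. So the chord of $\mu'$ has at most one end in $J$, and such an end is the oldest minimum of $J$, which is the older end of the chord of $\mu$. It follows that the chords do not cross, and that each minimum is the younger end of at most one chord.

Consider the region adjacent to the side of the polygon given by the face pairing at $\mu$. Its boundary consists of this side, of sides whose flags are lower than $\mu$, and of chords whose ends are lower than $\mu$. This also holds when $\mu$ is closing. These regions, one for each served entry, are therefore cancelling when ordered by height.

We now build $G$ and the list of Lemma~\ref{lem:graph}, going through the facets from lowest to highest. An edge is \emph{known} once it is in $G$ or in the list. The \emph{cost} of a step is the number of edges put in $G$, minus the number of vertices reached for the first time. After a facet has been treated, the following will be known:
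\begin{itemize}
\setlength\itemsep{0em}
\item its six edges;
\item the vertical edges of each chord whose younger end is one of its minima;
\item the four vertical edges of its pairing, if it is an entry.
\end{itemize}

Let $f$ be an exit of rank $i$. The $i-1$ corners that it shares with lower facets are known. If $i\ge4$, so are all its edges. Otherwise treat the corners of its $4-i$ unselected minima, oldest first. When $h$ corners of $f$ have been dealt with, the next one has three new vertices if $h=0$, one known edge and one new vertex if $h=1$, and two known edges if $h=2$.

If this corner is not the younger end of a chord, put its unknown edges in $G$. The cost is $0$, $1$ or $1$ respectively. If it is the younger end of a chord, then the corner at the older end is already known. Put in $G$ the vertical edges of the chord at the new vertices and, if $h\ge1$, at one end of a known edge. The three squares of the chord give the remaining vertical edges and then the unknown edges of the corner. The cost is again $0$, $1$ or $1$.

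Three corners contain all edges of $f$. So exits of ranks $1,\dots,5$ cost $2,2,1,0,0$.

Now let $f$ be an entry. The edges of the paired exit are known. If $f$ has rank $1$, put the four vertical edges in $G$ at cost $0$; the squares give the edges of $f$. Otherwise we need one vertical edge at a vertex of $f$ that has already been reached. If $f$ is served, a disc of its cancelling region gives such an edge. If not, put one in $G$ at cost $1$.

The known edges of $f$ form a connected graph on the vertices of $f$ already reached, so the squares give the vertical edges at all these vertices. If $f$ has rank $2$, put the fourth vertical edge in $G$ at cost $0$. The squares then give the remaining edges of $f$.

At the end all edges of $S$ are known, and the total cost $-\chi(G)$ equals $2x_1+2x_2+x_3+u$.
\end{proof}

\subsection{Existence of good selections}

Consider the graph whose vertices are the minima and maxima and whose edges are the conflicts. By Lemma~\ref{lem:two}, each component has its minima in one exit and its maxima in one entry. Call a component \emph{tight} if it has an edge and each of its minima conflicts with each of its maxima. A tight component has at most two flags in each facet.

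A facet is \emph{weak} if it has minima or maxima and they all lie in one tight component. A weak facet is thus an exit of rank $4$, an entry of rank $2$, or a facet of rank $3$.

\begin{Lem}\label{lem:weak}
If a schedule has $w$ weak facets, then it has a selection with $u\le w/2$.
\end{Lem}

\begin{proof}
A component that is not tight is a single flag, or contains a minimum and a maximum that do not conflict. Mark this flag or one such pair. Call a facet \emph{free} if it has a marked flag.

Form a multigraph whose nodes are the facets that have minima or maxima, with one edge for each tight component. If a component of the multigraph contains a free node or a cycle, orient its edges so that every node that is not free has an incoming edge. Every other component is a tree with at least one edge, and its leaves are weak. There are at most $w/2$ such trees. Orient each of them away from one of its entries, called its root.

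Each node other than a root now chooses a marked flag if it has one, and otherwise a flag in an incoming tight component. No two chosen flags conflict. The chosen minima form a selection that serves all entries of rank at least $2$, except possibly the roots.
\end{proof}

For a pentachoron $\sigma$ with facets $f_1,\dots,f_5$ in order of rank, define
\[
\varepsilon(\sigma)=[f_1\text{ exit}]+\tfrac12[f_2\text{ exit}]+\tfrac12[f_3\text{ weak}]+\tfrac12[f_4\text{ entry}]+[f_5\text{ entry}],
\]
where a bracket is $1$ if the statement holds and $0$ otherwise. Subtract $\frac12$ from this value if $f_2$ is an entry that is not weak, and likewise if $f_4$ is an exit that is not weak.

Checking rank by rank, the contribution of $\sigma$ to $2x_1+2x_2+x_3+w/2$ equals $\varepsilon(\sigma)-1$ plus its number of exits. There are $5n/2$ exits in all. Construction~\ref{con:main} and Lemma~\ref{lem:weak} therefore give
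\begin{equation}\label{eq:eps}
g(M)\le \tfrac32n+1+\sum_\sigma\varepsilon(\sigma).
\end{equation}

\subsection{Avoiding weak facets}

In this subsection the five facets of each pentachoron are consecutive in the schedule. The orderings provided by Lemmas~\ref{lem:four} and~\ref{lem:direction} depend only on $\tri$, so they can be chosen for all pentachora at once.

\begin{Lem}\label{lem:four}
If $f_1,\dots,f_4$ are entries paired with other pentachora, they can be ordered so that $f_3$ is not weak. The same holds if $f_2,\dots,f_5$ are exits paired with other pentachora.
\end{Lem}

\begin{proof}
We first claim that any four facets of a pentachoron can be named $a,b,c,d$ so that no path in the boundary of a polygon joins the corners $ac$ and $bc$ while avoiding $ad$, $bd$ and $cd$.

Suppose not. Then the six corners lie on one polygon. In their cyclic order, the three corners spanned by any three of the facets are consecutive. This gives four intervals of length $3$ in a cycle of length $6$, any two of which share exactly one corner. But two of the intervals must begin at equal or adjacent positions, a contradiction.

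For entries, take $(f_1,f_2,f_3,f_4)=(a,b,c,d)$. If $c$ is weak, its two maxima conflict with a common minimum. They are then joined by an arc of lower flags, which avoids the corners on $d$.

For exits, take $(f_2,f_3,f_4,f_5)=(d,c,b,a)$. If $c$ is weak, its two minima conflict with a common maximum. They are then joined by a path of higher flags, which again avoids the corners on $d$.
\end{proof}

Write $f^*$ for the vertex opposite a facet $f$. A loop from $l$ to $l'$ extends to a permutation of the five vertices that sends $l^*$ to $l'^*$. The loop is a \emph{fold} if this permutation is a transposition.

\begin{Lem}\label{lem:loops}
The permutation of a loop is a transposition, a $4$--cycle or a $5$--cycle. If a pentachoron has two loops, then one of them is a fold.
\end{Lem}

\begin{proof}
The vertices outside the cycle of $l^*$ span a face that is glued to itself, so they are fixed. A $3$--cycle would put a M\"obius band in the link of the fixed edge.

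Suppose there are two loops $\varphi$ and $\psi$, and neither is a fold. Assume first that $\varphi$ is a $5$--cycle, say $0123\to1234$. Then the five vertices are identified, and their link is orientable. Orient the five tetrahedra that the pentachoron contributes to this link using an orientation of the pentachoron. Since $\varphi$ is even, a coherent orientation multiplies the one at vertex $i$ by $(-1)^i$.

If $\psi$ is a $4$--cycle, it must therefore preserve the parity of each vertex of its domain. This needs four vertices of equal parity, which do not exist. If $\psi$ is a $5$--cycle, it must reverse the parity of each vertex of its domain. Then the vertices opposite its two facets are both even. This is impossible, as they lie in $\{1,2,3\}$.

So both loops are $4$--cycles. Let $z$ be the vertex opposite the fifth facet. Suppose both loops fix $z$. Its link is then a tetrahedron with the pairing $012\to123$ and either $013\to230$ or $013\to302$. The first homology is $\Z_5$ or $\Z_4$, so the link is not a sphere.

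We may therefore assume that $\varphi$ is $v012\to v123$ and that $z\in\{1,2\}$. Then $\psi$ pairs $0123$ with the facet spanned by $v,0,z,3$. The oriented edges $v0,v1,v2,v3$ are identified, so the three edges of $0123$ leaving $\psi^{-1}(v)$ are identified too. Since $01=12=23$ and no edge is reversed, $\psi^{-1}(v)$ is $0$ or $3$. By symmetry, let it be $0$.

All ten edges are now identified, oriented by the order $v<0<1<2<3$, and so $\psi$ preserves this order. If $z=2$, it is a $3$--cycle. If $z=1$, it is $0123\to v013$. In the latter case the two loops glue the ten triangles in the link of the edge along twelve pairs of sides. The resulting surface has no interior vertex and has two boundary circles. It has Euler characteristic $-2$, so it is not planar and cannot lie in a $2$--sphere.
\end{proof}

\begin{Lem}\label{lem:direction}
Suppose $\{f_2,f_3\}$ is a loop, or $\{f_3,f_4\}$ is a loop. Then the two facets of the loop can be ordered so that $f_3$ is not weak.
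\end{Lem}

\begin{proof}
Let the loop be $\varphi\colon l\to l'$, with $l$ the lower facet. Both neighbors of the minimum $\nu=(ll',l)$ are flags of $l'$. If the loop is a fold, then $\nu$ and the maximum $(ll',l')$ form a cycle on their own and have no conflicts, so we are done. Otherwise $\{\nu\}$ is an arc of $(ll',l')$, and these two flags conflict. Since $l$ and $l'$ are consecutive, an arc of a maximum of $l'$ whose lowest flag is in $l$ consists of a single flag.

Suppose $f_3=l'$ is weak, and put $a=f_1$. The two maxima of $l'$ conflict with a common minimum. By the above it lies in $l$ and is a neighbor of both. The only flag of $l$ with both neighbors in $l'$ is $\nu$. Hence $\varphi(ll')=al'$.

Suppose instead that $f_3=l$ is weak, and put $a=f_5$. The two minima of $l$ conflict with a common maximum, which lies in $l'$ by Lemma~\ref{lem:two}. It is a neighbor of both minima, so it is $(ll',l')$. Hence $\varphi(al)=ll'$.

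In either case, if $f_3$ is weak for both orders of the loop, then $\varphi$ permutes $l^*,l'^*,a^*$ cyclically. This contradicts Lemma~\ref{lem:loops}.
\end{proof}

\section{Complexity bounds}

We use $st$--numberings~\cite{LEC}. If a connected graph has no cut vertex and $s\ne t$ are two of its vertices, then the vertices can be ordered with $s$ first and $t$ last, so that every other vertex has both an earlier and a later neighbor. Loops are ignored when we speak of neighbors, cut vertices and blocks.

\begin{Thm}\label{thm:main}
Suppose $M$ is a closed $4$--manifold with an arbitrary singular triangulation having $n$ pentachora. Then $g(M)\le\frac52n+2$. If the dual graph has no cut vertex, then $g(M)\le 2n+3$.
\end{Thm}

\begin{proof}
Fix a vertex $s$ of $\Gamma$. For each block $B$, let its root $r_B$ be its vertex nearest to $s$. Call $B$ \emph{terminal} if no other vertex of $B$ is a cut vertex of $\Gamma$. Choose a vertex $t_B\neq r_B$ of $B$, taking a cut vertex if $B$ is not terminal.

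Number each block from $r_B$ to $t_B$, and concatenate these orders, working outwards from $s$. Then only $s$ has no earlier neighbor. The vertices with no later neighbor, called \emph{sinks}, are the $t_B$ of the terminal blocks.

Schedule the pentachora in this order. Within a pentachoron, first list the $j$ facets paired with earlier pentachora, then the loops, one pair at a time, and then the remaining facets. The table bounds $\varepsilon$ in each case, with I for an entry and O for an exit.
\begin{center}
\begin{tabular}{c|c|c|c|l}
loops & $j$ & pattern & $\varepsilon\le$ & choice of order\\ \hline
0 & $1,\ 4$ & IOOOO, IIIIO & $1/2$ & Lemma~\ref{lem:four}\\
0 & $2,\ 3$ & IIOOO, IIIOO & $1/2$ & any\\
0 & $0,\ 5$ & OOOOO, IIIII & $3/2$ & Lemma~\ref{lem:four}\\
1 & $1,\ 2$ & IOIOO, IIOIO & $1/2$ & Lemma~\ref{lem:direction}\\
1 & $0,\ 3$ & OIOOO, IIIOI & $3/2$ & any\\
2 & $1$ & IOIOI & $1$ & fold last, and Lemma~\ref{lem:direction}\\
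2 & $0$ & OIOIO & $3/2$ & fold first
\end{tabular}
\end{center}
The folds in the last two rows exist by Lemma~\ref{lem:loops}. Neither facet of such a fold is weak, so $\frac12$ is subtracted in the definition of $\varepsilon$.

Thus $\varepsilon\le\frac32$ always, and $\varepsilon\le\frac12$ except at $s$ and at the sinks. If $\Gamma$ has no cut vertex, there is one sink. Then $\sum\varepsilon\le n/2+2$, and \eqref{eq:eps} gives $g(M)\le 2n+3$.

In general, give each sink $t_B$ with $\varepsilon>1$ a partner. If $B$ has a vertex other than $r_B$ and $t_B$, use that vertex. Otherwise use $r_B$. In the second case $t_B$ has at most one loop, so it is joined to $r_B$ by at least three edges. Since $\Gamma$ is $5$--regular, $r_B$ is used in this way at most once.

The partners are therefore distinct, and none is a sink. Each pair has total $\varepsilon$ at most $2$, and each unpaired vertex has $\varepsilon\le1$, apart from an excess of at most $1$ caused by $s$. Hence $\sum\varepsilon\le n+1$, and \eqref{eq:eps} gives $g(M)\le\frac52n+2$.
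\end{proof}

For the next result we use Edmonds' matroid intersection theorem~\cite{Edmonds}. Two matroids on a finite set $U$, with rank functions $r_1$ and $r_2$, have a common independent set of size $\min_{X\subseteq U}\big(r_1(X)+r_2(U\setminus X)\big)$.

\begin{Thm}\label{thm:simplicial}
Suppose $M$ has a triangulation with $n$ pentachora in which no two triangles of the same pentachoron are identified, for instance a simplicial triangulation. Then $g(M)\le\frac32n+3$.
\end{Thm}

\begin{proof}
Each polygon meets each pentachoron in at most one corner, and there are no loops. Any two facets of a pentachoron share a corner, whose polygon connects the two neighbors without passing through that pentachoron again. So $\Gamma$ has no cut vertex.

Schedule the pentachora by an $st$--numbering, with entries before exits in each. Let $j(\sigma)$ be the number of entries of $\sigma$, and let $n_j$ be the number of pentachora with $j$ entries. Then $n_0=n_5=1$.

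The maxima in $\sigma$ correspond to the edges of the complete graph $K_{j(\sigma)}$ on its entries. The minima correspond to the edges of the complete graph $K_{5-j(\sigma)}$ on its exits. The conflicts form a matching between these edges. This matching does not depend on how the entries, or the exits, of each pentachoron are ordered.

Let $U$ be the set of all maxima. Call a subset independent in the first matroid if it is a forest in the entry graphs. Call it independent in the second if deleting the minima that conflict with it disconnects no exit graph. The second is a matroid because it is the direct sum of a restriction of a cographic matroid and a free matroid on the closing maxima.

For $1\le j\le5$, deleting $d$ edges from $K_j$ leaves at most $1+d/2+\alpha_j$ components, where $\alpha_2=\alpha_3=\frac12$ and $\alpha_j=0$ otherwise. Let $m$ be the number of entries of rank at least $2$. Then for $X\subseteq U$,
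\[
r_1(X)\ge m-\tfrac12|U\setminus X|-\tfrac12(n_2+n_3),\qquad
r_2(U\setminus X)\ge\tfrac12|U\setminus X|-\tfrac12(n_2+n_3).
\]
So there is a common independent set $I$ with $|I|\ge m-n_2-n_3$.

In each exit graph, choose a spanning tree that avoids the minima conflicting with $I$. Order the exits so that each but the last has one later neighbor in the tree, and select the corresponding minima. In each entry graph, extend $I$ to a spanning tree. Order the entries so that each but the first has one earlier neighbor in the tree.

Each element of $I$ now serves a different entry, so $u\le n_2+n_3$. Construction~\ref{con:main} gives
\[
g(M)\le 1+5n_0+3n_1+2n_2+n_3=3+\sum_\sigma\big(4-j(\sigma)\big)=\tfrac32n+3.\qedhere
\]
\end{proof}

\section{Examples}\label{sec:examples}

If the pieces of a trisection of genus $g$ have genera $g_0,g_1,g_2$, then $\chi(M)=2+g-g_0-g_1-g_2$. Each $\pi_1(H_i)$ maps onto $\pi_1(M)$. As observed in \cite{CT,ST}, it follows that
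\begin{equation}\label{eq:lower}
g(M)\ge\chi(M)-2+3\dim H_1(M;\Z_2).
\end{equation}

\begin{Thm}\label{thm:quaternion}
Let $Q_8$ be the quaternion group. The orientable manifold $S^1\times(S^3/Q_8)$ has a triangulation with $12$ pentachora, and its trisection genus is at least $7$.
\end{Thm}

\begin{proof}
View $S^3$ as the boundary of the cross-polytope with vertices $\pm1,\pm i,\pm j,\pm k$. The group $Q_8$ acts freely by left multiplication. Orient an edge from $x$ to $y$ if $x^{-1}y\in\{i,j,k\}$. The tetrahedra form two orbits, distinguished by the parity of the number of minus signs. They are represented by $\{1,i,j,k\}$ and $\{1,-i,-j,-k\}$.

Each tetrahedron has exactly one cyclically oriented face. The opposite vertex is a source in the first orbit and a sink in the second. Adjacent tetrahedra lie in different orbits. Perform a 2--3 move at every cyclic face, and orient the new edge from the source to the sink.

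No cyclic face remains. The quotient is a triangulation of $S^3/Q_8$ with three tetrahedra whose vertices are ordered compatibly with the face pairings. The standard division of each prism into four pentachora then triangulates the product with $S^1$. This product has $\chi=0$ and $H_1(\,\cdot\,;\Z_2)=\Z_2^3$, so \eqref{eq:lower} applies.
\end{proof}

\begin{Thm}\label{thm:family}
For each $k\ge1$ there is a closed non-orientable $4$--manifold $M_k$ that has a triangulation with $4k+2$ pentachora and satisfies $g(M_k)\ge3k$.
\end{Thm}

\begin{proof}
We use a count from \cite{STo2}. Suppose a closed complex of pentachora has $\phi_i$ faces of dimension $i$, and no face is identified with itself non-trivially. The Euler characteristics of its edge links sum to $3\phi_2-5\phi_4$. So all edge links are spheres if
\begin{equation}\label{eq:links}
3\phi_2-5\phi_4=2\phi_1.
\end{equation}
The vertex links are then closed $3$--manifolds. We also use Perelman's theorem that a closed $3$--manifold with finite fundamental group is spherical~\cite{MT}.

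\emph{Step 1: a chain of cones.} This step follows Spreer and Tobin, who triangulate $\#_k\,\mathbb{C}P^2$ by a chain of two-pentachoron units~\cite{STo1}. We verify directly what is needed.

Let $N_\circ$ be the tetrahedron $0123$ with the pairings $012=123$ and $013=023$. Let $N$ consist of two tetrahedra $\Delta,\Delta'$ with the pairings
\[
\Delta(012)=\Delta(123),\quad \Delta'(013)=\Delta'(023),\quad \Delta(013)=\Delta'(123),\quad \Delta(023)=\Delta'(012).
\]
Both complexes have one vertex; $N_\circ$ has two edges and $N$ has three. Both have Euler characteristic $0$ and trivial fundamental group, so they are $3$--spheres.

Take tetrahedra $\Delta_0,\dots,\Delta_k$. Form a cone on a copy of $N$ with $(\Delta,\Delta')=(\Delta_{i-1},\Delta_i)$ for each $1\le i\le k$. Form cones on copies of $N_\circ$ with tetrahedra $\Delta_0$ and $\Delta_k$. Gluing the cones along the $\Delta_i$ gives a complex $Y_k$. All pairings preserve the order of the vertices.

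The $\Delta_i$ contain a single vertex $o$, two edges, and triangles $U_0,\dots,U_{k+1}$. The faces $012,123$ of $\Delta_i$ are $U_i$, and its faces $013,023$ are $U_{i+1}$. The face numbers of $Y_k$ are
\[(k+3,\ k+4,\ 4k+6,\ 5k+5,\ 2k+2).\]
So \eqref{eq:links} holds and $\chi(Y_k)=k+2$.

Consider the part of the link of $o$ that lies in the $\Delta_i$. It has four vertices. It has edges $U_i^0,U_i^1,U_i^2$, one at each vertex of $U_i$. The vertices $0$, $1$ and $3$ of $\Delta_i$ give the relations
\[
U_i^0U_{i+1}^0=U_{i+1}^0,\qquad U_i^1U_i^0=U_{i+1}^1,\qquad U_{i+1}^2U_i^2=U_{i+1}^2 .
\]
The three edges from $U_{k+1}$ form a spanning tree, so this part is simply connected. The full link is obtained by attaching cones on $2$--spheres, so it is simply connected too. Thus $Y_k$ is a closed manifold.

\emph{Step 2: a punctured $\mathbb{R}P^4$ with boundary $N$.} Write the cone on $N$ as $T\cup T'$, where $T$ and $T'$ are the cones on $\Delta$ and $\Delta'$ with apex $v$. Undo the pairing $T(v013)=T'(v123)$. Insert two pentachora $P,P'$, each with vertices $p,q,x,y,z$, by the pairings
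\begin{align*}
T(v013)&=P(qxyz), & P(pxyz)&=P'(pxyz), & P(pqyz)&=P'(xzpq),\\
T'(v123)&=P'(qxyz), & P(pqxy)&=P'(pqxy), & P(pqxz)&=P'(yzpq).
\end{align*}
Call the result $X$. Let $F$ be the hypersurface that separates $v$ from the other vertices in $T$ and $T'$, and separates $pq$ from $xyz$ in $P$ and $P'$. The two pairings in the last column exchange its sides, so $F$ is one-sided.

The oriented edges $pq$, $xz$ and $yz$ all become the edge $\Delta(13)=\Delta(03)$ of $N$. Hence the faces of $X$ that miss $F$ form an embedded copy of $N$.

The edges that meet $F$ form two classes, and neither is reversed. One consists of $px$ and $yp$. The other consists of all edges leaving $v$ or $q$ that meet $F$, with $T'(v3)$ and $P'(qz)$ reversed, together with $zp$.

The triangles that meet $F$ form seven classes, which are the edges of $F$. In the following list, orient each such edge by the order of the two vertices that lie on the same side of $F$. The pairings respect these orientations.
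\begin{center}
\begin{tabular}{c|l|l|l|l}
 & $T$ & $T'$ & $P$ & $P'$\\ \hline
$A$ & $v01,v12,v23$ & $v12$ & $qxy$ & $qxy$\\
$B$ & $v02,v13,v03$ & $v01,v02$ & $qxz,qyz$ & $pqz$\\
$C$ & & $v13,v23$ & $pqz$ & $qxz,qyz$\\
$D$ & & $v03$ & & \\
$E_1$ & & & $pxy$ & $pxy$\\
$E_2$ & & & $pyz,pqx$ & $pyz,pqx$\\
$E_3$ & & & $pxz,pqy$ & $pxz,pqy$
\end{tabular}
\end{center}
Closing $X$ with a cone on $N$ gives $\phi_1=6$, $\phi_2=14$ and $\phi_4=6$, so \eqref{eq:links} holds. Therefore $F$ is a closed $3$--manifold, and $X$ is a manifold with boundary $N$ except possibly at the vertex of $N$.

The $2$--cells of $F$ give the relations
\begin{gather*}
AA=B,\quad BC=D,\quad BA=B,\quad AB=B,\quad AC=C,\\
E_1E_2=E_3,\quad E_1E_3=E_2A,\quad E_2C=E_3B,\quad E_3C=E_2B.
\end{gather*}
Take $E_2$ as a spanning tree. Then $A=B=1$, $C=D=E_1=E_3$ and $E_1^2=1$. So $\pi_1(F)=\Z_2$ and $F=\mathbb{R}P^3$.

The frontier of a regular neighborhood of $N$ in $X$ is the connected double cover of $F$, which is a $3$--sphere. Away from the vertex of $N$, this neighborhood is a collar. So the frontier is also the union, along a $2$--sphere, of the link of that vertex in $X$ and a punctured copy of $N$. The link is therefore a $3$--ball. Hence $X$ is a manifold with boundary $N$. It is the twisted interval bundle over $\mathbb{R}P^3$, which is a punctured $\mathbb{R}P^4$.

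\emph{Step 3: assembling the pieces.} In $Y_k$, replace each of the $k$ cones on $N$ by a copy of $X$. The boundary $N$ is collared in both the cone and $X$, so the result is the connected sum $M_k$ of $Y_k$ with $k$ copies of $\mathbb{R}P^4$. It has $4k+2$ pentachora, $\chi(M_k)=2$ and $\dim H_1(M_k;\Z_2)\ge k$. Now \eqref{eq:lower} gives $g(M_k)\ge3k$.
\end{proof}

Let $c$ be the least constant such that $g(M)\le cn+o(n)$ for all triangulated closed $4$--manifolds. Theorems~\ref{thm:main} and~\ref{thm:family} show that
\[\tfrac34\le c\le\tfrac52 .\]
For orientable manifolds the corresponding constant lies between $\frac12$ and $\frac52$. Theorem~\ref{thm:quaternion} is a single example, and does not exclude the lower value.

\begin{Que}
What is the value of $c$?
\end{Que}

\begin{Que}
Is $g(M)-n/2$ bounded above for triangulations of closed orientable $4$--manifolds?
\end{Que}

\end{document}
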